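# The Marsh–Martin tiling bijection, one arc at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsh and Martin proved that a certain tiling map from overhang paths to Brauer diagrams is a bijection, extending the classical one from Dyck paths to Temperley–Lieb diagrams. We give a short, self-contained proof. Each diagonal strip of tiles inserts one arc. Its left end can go anywhere, and its right end goes immediately after the last left end. So the newest arc can always be recognised and removed. We also show that the resulting inverse is the map constructed by Marsh and Martin.

## 1. Introduction

### Definitions

Write $[m]=\{1,\dots,m\}$. A *Brauer diagram* of degree $n$ is a partition of the vertices $1,\dots,2n$ into pairs, called *arcs*. Each arc has a *left end* and a *right end*, and it is *short* if these are adjacent. Let $J_n$ be the set of these diagrams. The noncrossing ones are the *Temperley–Lieb diagrams*.

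An *overhang path* of degree $n$ is a self-avoiding path from $(0,0)$ to $(2n,0)$ in $R=[0,2n]\times[0,\infty)$, with steps $(1,1)$, $(1,-1)$ and $(-1,1)$. We call $(1,1)$ an *up-step*. Let $\mathcal G_n$ be the set of these paths. A *Dyck path* is one with no step $(-1,1)$. Paths are ordered by inclusion of the regions they enclose with the $x$-axis, and "below" and "above" mean inside and outside this region. The *root* of $p$ is the highest Dyck path weakly below $p$.

The lines $x\pm y\in2\mathbb Z$ cut $R$ into *tiles*: diamonds, and half-diamonds along the boundary. Given $p\in\mathcal G_n$, draw strands joining the midpoints of the edges of each diamond as follows.

| Position of the diamond | Strands | Pattern |
|---|---|---|
| above $p$ | SW–NW and SE–NE | vertical |
| between $p$ and its root | SW–NE and NW–SE | crossing |
| below the root | SW–SE and NW–NE | cap and cup |

In each half-diamond, join the two slanted edges. Far above $p$ there are $2n$ vertical strands. The picture joins them in pairs and so defines a diagram $\Psi(p)\in J_n$. This is the tiling map of [MM, §4].

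For a nonempty diagram $D$, let $\ell(D)$ be the position of its last left end, and put $\ell(\emptyset)=0$. If $D$ is nonempty, the vertex $\ell(D)+1$ exists and is a right end. We call its arc the *special arc* of $D$.

**Theorem.**

1. *The map $\Psi:\mathcal G_n\to J_n$ is a bijection. To invert it, do the following for $k=n,\dots,1$: record the position $a_k$ of the left end of the special arc, delete that arc, and renumber the vertices. Then $a_k$ is the $x$-coordinate at which the $k$th up-step ends.*
2. *The map $\Psi$ restricts to the classical bijection from Dyck paths to Temperley–Lieb diagrams, under which up-steps correspond to left ends.*
3. *The inverse of $\Psi$ is the map $\Phi$ of* [MM, §9], *recalled in Section 3.*

### Previous work and what is new

Apart from the deletion rule in (1), the theorem is due to Marsh and Martin [MM], and theirs is the only proof we know. They attach to each diagram a plane tree, a noncrossing diagram and a secondary labelling. They then prove five lemmas that compare the two diagrams and control an uncrossing procedure [MM, §§6–9]. This gives $\Psi\Phi=\mathrm{id}$, and they finish by counting both sets.

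Other bijections between these two sets are known, but they are different maps. The easy one in [MM, §11] does not extend the Temperley–Lieb bijection. Those of Rubey [R] and Poznanović [P] send Dyck paths to nonnesting diagrams.

Two of our ingredients are standard. One is the coding of a path by its up-steps ([MM, §2], [C, §2.8]). The other is the idea of building a matching by inserting arcs, usually with the new right end placed last ([MM, §11], [KMPW, §1.1]).

What is new is that $\Psi$ is itself an insertion procedure, with the new right end placed just after the last left end. This proves (1) and (2) in Section 2 without trees, labellings, uncrossing or counting, and without assuming the Temperley–Lieb case. Section 3 is needed only to recognise the original description of the inverse. No result from the literature is used.

## 2. The bijection

### Coordinates

For $0\le k\le n$, let $L_k$ be the part of the line $x+y=2k$ in $R$. Call the region between $L_{k-1}$ and $L_k$ *strip $k$*. Number its tiles $0,\dots,2k-1$ from northwest to southeast. The first and last are half-diamonds.

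An up-step raises $x+y$ by $2$, and the other steps preserve it. So $p\in\mathcal G_n$ has $n$ up-steps, and the $k$th crosses strip $k$. Let $a_k\in[2k-1]$ be the $x$-coordinate at which it ends. This step is the NW edge of tile $a_k$, so the tiles of strip $k$ below $p$ are those numbered $j\ge a_k$.

After the $k$th up-step, the path runs along $L_k$, in either direction but without turning back. Hence the *code* $p\mapsto(a_1,\dots,a_n)$ is a bijection
$$\mathcal G_n\longrightarrow[1]\times[3]\times\dots\times[2n-1].$$

For $k<n$, the run along $L_k$ goes from $x=a_k$ to $x=a_{k+1}-1$. So the Dyck paths are those with strictly increasing codes. Lower paths have termwise larger codes, so the code of the root of $p$ is the least strictly increasing sequence $b\ge a$. It is given by
$$b_0=0,\qquad b_k=\max(a_k,\;b_{k-1}+1).\tag{$*$}$$
This is indeed a code, since $b_k\le 2k-1$ by induction.

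### Each strip inserts an arc

To *insert the arc* $\{u,v\}$ into a diagram is to add two joined vertices so that they occupy positions $u$ and $v$, with the old vertices keeping their order.

Number the $2k$ tile edges on $L_k$ from left to right. The strands in the first $k$ strips pair these edges, giving a diagram $D_k\in J_k$. We have $D_0=\emptyset$. All strands beyond $L_n$ are vertical, so $D_n=\Psi(p)$.

**Lemma 1.** *$D_k$ is obtained from $D_{k-1}$ by inserting the arc $\{a_k,b_k+1\}$.*

*Proof.* Write $a=a_k$ and $b=b_k$. In strip $k$, tile $j$ is vertical for $j<a$, a crossing for $a\le j<b$, and a cap and cup for $j\ge b$. (The two half-diamonds carry the appropriate halves of these patterns.) The SW edge of tile $j$ is edge $j$ of $L_{k-1}$, and its NE edge is edge $j+1$ of $L_k$. Its SE edge is the NW edge of tile $j+1$.

Follow the strand entering from edge $j$ of $L_{k-1}$.

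- If $j<a$, it turns into tile $j-1$ and leaves at edge $j$ of $L_k$.
- If $a\le j<b$, it goes straight across and leaves at edge $j+1$.
- If $j\ge b$, it turns into tile $j+1$ and leaves at edge $j+2$.

So the old ends keep their order. The one remaining strand starts at edge $a$ of $L_k$, in tile $a-1$. It runs along the strip through the crossings, and returns to $L_k$ in tile $b$, at edge $b+1$. ∎

Here is a strip with $k=4$, $a=2$ and $b=5$, rotated to lie horizontally. It inserts the arc $\{2,6\}$.

```
L_4       1     2     3     4     5     6     7     8
          │     │     │     │     │     │     │     │
          ╰───╮ ╰─────┼─────┼─────┼─────╯ ╭───╯ ╭───╯
              │       │     │     │       │     │
L_3           1       2     3     4       5     6
```

### The inserted arc is the special arc

For $E\in J_{k-1}$ and $a\in[2k-1]$, define $E\oplus a\in J_k$ as follows:

> Insert a new left end at position $a$. Then insert its partner immediately after the last left end, which may be the new one.

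**Lemma 2.** *The map $(E,a)\mapsto E\oplus a$ is a bijection $J_{k-1}\times[2k-1]\to J_k$. The new arc is $\{a,b+1\}$, where*
$$b=\ell(E\oplus a)=\max(a,\;\ell(E)+1).$$

*Proof.* By construction, the new arc is the special arc of $E\oplus a$, so $E$ and $a$ can be recovered. Conversely, take any $D\in J_k$. Let $a$ be the left end of its special arc, and let $E$ be the result of deleting that arc. Then $D=E\oplus a$.

If $a\le\ell(E)$, the last left end of $E$ moves to position $\ell(E)+1$ and remains last. Otherwise the new left end is last. This gives the formula. ∎

**Proof of (1).** The formula in Lemma 2 is the recursion $(*)$ for the root. Thus, if $\ell(D_{k-1})=b_{k-1}$, the two lemmas give $D_k=D_{k-1}\oplus a_k$ and $\ell(D_k)=b_k$. Since $\ell(D_0)=b_0$, induction gives
$$\Psi(p)=(\cdots((\emptyset\oplus a_1)\oplus a_2)\cdots)\oplus a_n .$$
By Lemma 2, every diagram in $J_n$ has exactly one expression of this form, found by repeatedly deleting the special arc. ∎

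**Proof of (2).** If $p$ is a Dyck path, then $a_k=b_k$ for all $k$, so each strip inserts a short arc to the right of all earlier left ends. Hence $\Psi(p)$ is noncrossing, and its left ends are $a_1<\dots<a_n$, the positions of the up-steps.

Conversely, suppose that $\Psi(p)$ is noncrossing. Then so is each $D_k$. Its special arc $\{a_k,b_k+1\}$ must be short, since otherwise it would cross the arc starting at $b_k$. So $a_k=b_k$ for all $k$, and $p$ is a Dyck path. ∎

**Example.** Write each arc as a pair of equal letters. In $CAABCB$ the last left end is the first $B$, so the special arc is $C$. The deletions are
$$CAABCB\;\xrightarrow{\,a_3=1\,}\;AABB\;\xrightarrow{\,a_2=3\,}\;AA\;\xrightarrow{\,a_1=1\,}\;\emptyset .$$
The path has code $(1,3,1)$ and its root has code $(1,3,4)$. The tiling has three crossing tiles, although the diagram needs only one crossing. Such redundant crossings are the difficulty pointed out in [MM, §6]. They need no separate treatment here.

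## 3. The inverse is Marsh and Martin's map

### The definition of Φ

Regard any set of arcs of a diagram as a diagram in its own right. Write $EF$ for two diagrams side by side, and $\langle E\rangle$ for $E$ surrounded by one new arc.

For nonempty $D$, let $\alpha$ be the arc at the last vertex. Let $D'$ consist of the arcs whose right ends lie strictly between the ends of $\alpha$, and let $D''$ consist of the arcs wholly to the left of $\alpha$. Define a noncrossing diagram $\Pi(D)$ by
$$\Pi(\emptyset)=\emptyset,\qquad \Pi(D)=\Pi(D'')\,\langle\Pi(D')\rangle .$$
This is the diagram dual to the "right chain tree" of [MM, §6], written recursively: the right chain of $D$ is $\alpha$ followed by the right chain of $D''$, and the subtree at $\alpha$ is formed within $D'$.

Number the arcs of $\Pi(D)$ by their left ends, from left to right. Transfer these numbers to $D$ so that the right ends come in the same order in both diagrams. (Arc $k$ has "secondary label" $n+1-k$ in [MM].)

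Now start from $D$. For $k=n,\dots,1$, slide the left end of arc $k$ to the right, past other vertices, until it has the same position as in $\Pi(D)$. Let $x_k$ be the distance moved. Then $\Phi(D)$ is the Dyck path of $\Pi(D)$, with a stack of $x_k$ diamonds attached to the northwest of its $k$th up-step, for each $k$. The proof below also shows that this construction is well defined.

### Identification with the inverse

**Lemma 3.** *Let $\beta$ be the special arc of $D$, and suppose that $m$ vertices lie to its right. Then $\Pi(D)$ is obtained from $\Pi(D-\beta)$ by inserting a short arc with $m$ vertices to its right.*

*Proof.* We use induction on $m$. If $m=0$, the last left end is the penultimate vertex. So $\beta=\alpha$ is short, and $\Pi(D)=\Pi(D-\beta)\langle\emptyset\rangle$.

Let $m>0$ and write $\ell=\ell(D)$. The right ends $\ell+1,\dots,\ell+m$ lie strictly between the ends of $\alpha$, so they are the last $m$ vertices of $D'$. The vertex preceding them in $D'$ is a left end. Indeed, if $\alpha$ starts at $\ell$, then $D'$ has no other right ends, and otherwise $\ell$ itself belongs to $D'$.

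So $\beta$ is the special arc of $D'$, with $m-1$ vertices to its right. Since $\Pi(D-\beta)=\Pi(D'')\langle\Pi(D'-\beta)\rangle$, the claim follows from the inductive hypothesis for $D'$. ∎

**Proof of (3).** Let $D\in J_n$. By (1), $D=\Psi(p)$ for some $p$, with code $a$ and root code $b$. For $0\le k\le n$, build a diagram $E_k$ by inserting in turn
$$\{a_1,b_1+1\},\ \dots,\ \{a_k,b_k+1\},\quad \{b_{k+1},b_{k+1}+1\},\ \dots,\ \{b_n,b_n+1\},$$
and number its arcs in order of insertion. Lemma 1 gives $E_n=D$. Lemma 3, applied to $D_1,\dots,D_n$, gives $E_0=\Pi(D)$. Since $b$ is strictly increasing, arc $k$ of $E_0$ has left end $b_k$. So the Dyck path of $\Pi(D)$ is the root of $p$.

The constructions of $E_k$ and $E_{k-1}$ differ only in the $k$th insertion, and all later insertions take place to the right of position $b_k$. Hence sliding the left end of arc $k$ from $a_k$ to $b_k$ turns $E_k$ into $E_{k-1}$. These slides preserve the order of the right ends, so our numbering and our slides are those in the definition of $\Phi$.

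Therefore $x_k=b_k-a_k\ge0$, and the $k$th stack consists of the tiles $j$ of strip $k$ with $a_k\le j<b_k$. These are exactly the tiles between $p$ and its root, so $\Phi(D)=p$. ∎

*Remark.* Marsh and Martin locate each nonzero slide by comparing the current diagram with $\Pi(D)$ from the right, and assign distance $0$ to the arcs passed over. This selects the same slides. Indeed, $E_k$ agrees with $E_0$ to the right of $b_k$, and the agreement extends to $b_k$ exactly when $a_k=b_k$.
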